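\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage{fullpage}
\usepackage[all]{xy}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tC}{\mathrm{C}}
\newcommand{\Csep}{\mathtt{SC^*}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lw}{Lw^{\cong}}
\newcommand{\Sp}{Sp^{\cong}}
\newcommand{\llp}{{}^{\perp}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
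\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The model structure on projective systems of $C^*$-algebras]{A direct construction of the model structure on projective systems of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnea, Joachim and Mahanta showed that projective systems of separable $C^*$-algebras form a proper, simplicial and cocombinatorial model category, whose weak equivalences are the maps isomorphic to levelwise homotopy equivalences. We give a short and self-contained proof of their theorem in full. Using an algebra of fibrewise paths, we show directly that these weak equivalences are detected by the mapping spaces into separable $C^*$-algebras. The two out of three property, which is the hard part of the original proof, is then inherited from simplicial sets.
\end{abstract}

\maketitle

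\tableofcontents

\section{Introduction}

By Gel'fand--Na{\u{\i}}mark duality, one may think of the category $\Csep$ of separable $C^*$-algebras as opposite to a category of pointed compact noncommutative spaces. The class $\cW$ of homotopy equivalences and the class $\cF$ of Schochet fibrations \cite{Sch} make $\Csep$ a category of fibrant objects \cite{AG,Uuye}, but Andersen and Grodal showed that they are not part of a model structure. Barnea, Joachim and Mahanta removed this obstruction by passing to the category $\Pro(\Csep)$ of projective systems. Their main theorem \cite[Theorem 3.14]{BJM} provides a proper, simplicial and cocombinatorial model structure on $\Pro(\Csep)$, with explicitly described fibrations. Its weak equivalences form the class $\Lw(\cW)$ of maps that are isomorphic to a levelwise homotopy equivalence. The purpose of this paper is to give a simpler proof of all assertions of that theorem, which is restated as Theorem \ref{t:main} below.

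The difficulty lies in the class $\Lw(\cW)$. Two of its members may be levelwise equivalences for unrelated presentations of the same pro-object, so that not even closure under composition is evident. Three earlier methods bear on this problem:
\begin{enumerate}
\item the weak fibration categories of Barnea and Schlank \cite{BS1,BS2,BS3}, together with Barnea's criterion for the two out of three property \cite{Bar},
\item the fibration test categories of Blom and Moerdijk \cite{BM}, and
\item the accessibility theorem of Raptis and Rosick\'y \cite{RR}.
\end{enumerate}

Item (1) is the route of \cite{BJM}, and it is the only proof of the full theorem known to us. Two of the three cases of the two out of three property are obtained from Isaksen's technique for reindexing pro-isomorphisms \cite{Isa}. This step needs finite colimits, here amalgamated free products, and it leads to a ``quasi model category''. Simplicial structures, Ken Brown's lemma and the Whitehead theorem are then developed for quasi model categories. The remaining case is deduced from this theory by a study of replacement functors.

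In item (2) the weak equivalences are \emph{defined} by mapping spaces into constant objects, which makes the model axioms easy to verify. Blom and Moerdijk observe that their structure agrees with that of item (1) whenever both exist. Used in this way, their method still depends on item (1) for the statement that the weak equivalences are $\Lw(\cW)$. Item (3) does produce levelwise descriptions of weak equivalences in a given model category, but one of its hypotheses fails for $C^*$-algebras (see Remark \ref{r:RR}).

Our contribution is a direct proof, needing no model structure on $\Pro(\Csep)$, that the two notions of weak equivalence coincide (Proposition \ref{p:key}). Suppose that $f$ induces equivalences of mapping spaces. As in \cite{RR}, it suffices to factor every commutative square from $f$ to a $*$-homomorphism through a homotopy equivalence. Once the $*$-homomorphism is replaced by a fibration, the square has a diagonal up to fibrewise homotopy; this is the dual of the classical homotopy extension and lifting property (see \cite{Vogt}). We observe that the diagonal and the homotopy \emph{are} the desired strict factorization, if the homotopy is read as a map into an algebra of fibrewise paths.

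This one argument replaces the reindexing of pro-isomorphisms, the use of colimits of $C^*$-algebras and the whole theory of quasi model categories. The remaining steps adapt known ideas: the explicit fibrations come from \cite{BS1}, the reduction of statements about $\Csep$ to simplicial sets from \cite{BJM}, and the verification of the model axioms by mapping spaces from \cite{BM}. We prove each of them, and quote only textbook facts on pro-categories, simplicial sets and model categories.

\medskip
{\bf Overview of the paper.} Section \ref{s:prelim} contains the formal facts on levelwise and special maps. In Subsection \ref{ss:map} we introduce the mapping spaces of $\Pro(\Csep)$, and in Subsection \ref{ss:we} we show that they detect $\Lw(\cW)$. The main theorem follows in Subsection \ref{ss:model}. Subsection \ref{ss:relation}, which the proof does not use, compares the argument with \cite{Bar} and \cite{RR}. Appendix \ref{a:model} lists the standard homotopy theory that we quote.

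\medskip
\noindent
{\bf Notations and conventions:} The morphisms of $\Csep$ are all $*$-homomorphisms, unital or not. We write $\cS$ for the category of simplicial sets and $\cS_{\fin}$ for the full subcategory of those with finitely many non-degenerate simplices. Both $\Csep$ and $\cS_{\fin}$ are tacitly replaced by equivalent small categories. A poset is viewed as a category with an arrow $t\to s$ when $t\geq s$, and a \emph{lower set} is a downward closed subset.

\section{Preliminaries: levelwise and special maps}\label{s:prelim}

In this section $\cC$ is any small category with finite limits. No homotopy theory is involved.

\subsection{Pro-categories}

The objects of $\Pro(\cC)$ are the small cofiltered diagrams $X=\{X_t\}$ in $\cC$, and $\Hom(X,Y)=\lim_s\colim_t\Hom(X_t,Y_s)$. We use the following standard facts; see \cite[Expos\'e I, \S 8]{SGA}, \cite[Appendix]{AM} and \cite[Chapter 1]{AR}.

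\begin{enumerate}[(P1)]
\item The assignment $X\mapsto\Hom(X,-)$ identifies $\Pro(\cC)^{\op}$ with the locally finitely presentable category of finite limit preserving functors $\cC\to\mathrm{Set}$. In particular $\Pro(\cC)$ is complete and cocomplete. The full inclusion $\cC\subseteq\Pro(\cC)$ preserves finite limits, and $\{X_t\}=\lim_t X_t$. For $A\in\cC$, the functor $\Hom(-,A)$ turns cofiltered limits into filtered colimits.
\item If $G$ is a finite limit preserving functor from $\cC$ to a complete category, then its extension $\{X_t\}\mapsto\lim_t G(X_t)$ has a left adjoint, namely $e\mapsto\Hom(e,G(-))$.
\item For arrow categories we have $\Pro(\cC^{\to})\simeq\Pro(\cC)^{\to}$. Given a map $f$ in $\Pro(\cC)$, let $\cQ_f$ be the comma category $f\downarrow\cC^{\to}$ of commutative squares $f\to g$ with $g$ in $\cC$. It is small and has finite limits, computed in $\cC^{\to}$. Hence it is cofiltered, and $f$ is the limit of the forgetful diagram $\cQ_f\to\cC^{\to}$.
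\end{enumerate}

\begin{defn}
For a class $M$ of maps in $\Pro(\cC)$, we write $R(M)$ for the class of retracts of its members. We write $\llp M$ and $M^{\perp}$ for the maps of $\Pro(\cC)$ with the left, respectively right, lifting property against $M$.

Now let $M$ be a class of maps in $\cC$, and let $z:Z\to Y$ be a natural transformation of cofiltered diagrams $T\to\cC$.
\begin{enumerate}
\item We call $z$ a \emph{levelwise $M$-map} if every $z_t$ is in $M$.
\item We call $z$ a \emph{special $M$-map} if $T$ is a directed set in which each element has finitely many predecessors, and all the \emph{matching maps}
$$Z_t\to Y_t\times_{\lim_{s<t}Y_s}{\lim}_{s<t}Z_s$$
are in $M$.
\end{enumerate}
The closures of these two classes under isomorphism in $\Pro(\cC)^{\to}$ are denoted by $\Lw(M)$ and $\Sp(M)$.
\end{defn}

\begin{lem}\label{l:criterion}
Let $M$ be a class of maps in $\cC$ and $f$ a map in $\Pro(\cC)$. If every square $f\to g$ with $g$ in $\cC$ factors as $f\to w\to g$ with $w\in M$, then $f\in\Lw(M)$.
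\end{lem}

\begin{proof}
Let $\cQ'\subseteq\cQ_f$ be the full subcategory of squares $f\to w$ with $w\in M$. By hypothesis, the limit of any finite diagram in $\cQ_f$ receives a map from an object of $\cQ'$. Hence $\cQ'$ is cofiltered and cofinal in $\cQ_f$, and (P3) gives $f\cong\lim_{\cQ'}w$.
\end{proof}

\subsection{Factorization by special maps}

The next proposition, including the idea of building the index set recursively, is due to Barnea and Schlank \cite[Sections 2 and 3]{BS1}.

\begin{prop}\label{p:special}
Let $M$ be a class of maps in $\cC$ that contains the isomorphisms and is closed under composition and base change. Then:
\begin{enumerate}
\item $\Sp(M)\subseteq\Lw(M)$.
\item Every map of $\Pro(\cC)$ factors as $pi$ with $i\in\llp M$ and $p\in\Sp(M)$.
\item $R(\Sp(M))=(\llp M)^{\perp}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $z:Z\to Y$ be a special $M$-map and fix an index $t$. For a lower set $D\subseteq\{s\mid s\leq t\}$ put $L_D=Y_t\times_{\lim_D Y}\lim_D Z$. If $s$ is maximal in $D$, then $L_D\to L_{D\setminus\{s\}}$ is a base change of the matching map at $s$. Removing one element at a time, we see that $z_t:L_{\{s\mid s\leq t\}}\to L_{\emptyset}$ is in $M$.

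(2) Let $f:X\to Y$ be given. Call a morphism $(A'\to B')\to(A\to B)$ of $\cQ_f$ \emph{admissible} if $A'\to B'\times_B A$ is in $M$. We define posets $\emptyset=T_0\subseteq T_1\subseteq\cdots$ and compatible diagrams $z:T_n\to\cQ_f$. To obtain $T_{n+1}$, adjoin to $T_n$ one new element $t$ for each finite lower set $D\subseteq T_n$ and each admissible morphism $g\to\lim_D z$. The predecessors of $t$ are the elements of $D$, and $z_t:=g$, with the given cone as transition maps.

Let $T=\bigcup_n T_n$. Since identities are admissible, each finite subset of $T$ has an upper bound, so $T$ is directed. Writing $z_t:Z_t\to Y_t$, we have constructed a special $M$-map $z:Z\to\{Y_t\}$ and a square $f\to z$. It remains to show that $Y\to\{Y_t\}$ is an isomorphism and that $i:X\to Z$ is in $\llp M$. For both we use that every admissible morphism into $z_s$ occurs as a transition map $z_t\to z_s$, as one sees by taking $D=\{r\mid r\leq s\}$.

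Any factorization $Y\to B'\to Y_s$ with $B'\in\cC$ gives an admissible morphism from $B'\times_{Y_s}Z_s\to B'$ to $z_s$, so it is of the form $Y\to Y_t\to Y_s$. Let $B\in\cC$. Taking $B'=Y_s\times B$ shows that every map $Y\to B$ factors through some $Y_t$. Taking for $B'$ an equalizer shows that two maps $Y_s\to B$ that agree on $Y$ agree on some $Y_t$. Thus $\colim_t\Hom(Y_t,B)\cong\Hom(Y,B)$, and $Y\to\{Y_t\}$ is an isomorphism by (P1).

Finally, consider a square from $i$ to a map $A\to B$ in $M$. The map $Z\to B$ factors through some $Z_s$. The square then makes $Z_s\times_B A\to Y_s$ an object of $\cQ_f$, and its projection to $z_s$ is admissible. So this object is some $z_t$, and $Z\to Z_t=Z_s\times_B A\to A$ is a lift.

(3) Consider a square from a map $U\to V$ in $\llp M$ to a special $M$-map $Z\to Y$. Compatible lifts $V\to Z_t$ are found by induction on the number of predecessors of $t$, by lifting against the matching map at $t$. This proves one inclusion. The other follows from (2) and the retract argument (M1).
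\end{proof}

\section{Construction of the model structure}\label{s:model}

In this section we take $\cC=\Csep$. Finite limits exist in $\Csep$: they are closed subalgebras of finite direct sums, and agree with the limits of the underlying topological spaces.

\subsection{Mapping spaces in $\Pro(\Csep)$}\label{ss:map}

For $K\in\cS_{\fin}$ and $A\in\Csep$ let $A^K:=\tC(|K|,A)$. This functor $\cS_{\fin}^{\op}\times\Csep\to\Csep$ preserves finite limits in each variable. It comes with coherent isomorphisms $(A^K)^L\cong A^{K\times L}$ and $A^{\Delta^0}\cong A$. As in \cite{BJM}, we extend it, with these isomorphisms, to all $K\in\cS$ and $Y\in\Pro(\Csep)$ by $Y^K:=\{Y_t^{K'}\}_{t,K'}$, where $K'$ runs over the finite simplicial subsets of $K$. Since $\cS^{\op}\simeq\Pro(\cS_{\fin}^{\op})$, we may apply (P2) in each variable and obtain an adjunction of two variables
$$\Hom(K\otimes X,Y)\cong\Hom(X,Y^K)\cong\Hom(K,\Map(X,Y)).$$
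Thus $\Map(X,Y)_n=\Hom(X,Y^{\Delta^n})$, and $\Map(X,-)$ preserves limits and cotensors. For $A\in\Csep$ and any cofiltered diagram $\{X_t\}$ in $\Pro(\Csep)$, (P1) gives
\begin{equation}\label{e:colim}
\Map({\lim}_t X_t,A)\cong{\colim}_t\,\Map(X_t,A).
\end{equation}

Given $j:K\to L$ in $\cS$ and maps $f:X\to Y$ and $p:A\to B$ in $\Pro(\Csep)$, we have the usual maps
\begin{align*}
j\,\square\, f&:K\otimes Y\amalg_{K\otimes X}L\otimes X\to L\otimes Y,\\
p^j&:A^L\to A^K\times_{B^K}B^L,\\
\langle f,p\rangle&:\Map(Y,A)\to\Map(X,A)\times_{\Map(X,B)}\Map(Y,B).
\end{align*}
Write $a\perp b$ if $a$ has the left lifting property against $b$. By adjunction,
\begin{equation}\label{e:adj}
(j\,\square\, f)\perp p\iff f\perp p^j\iff j\perp\langle f,p\rangle.
\end{equation}

\begin{defn}
A \emph{homotopy} of $*$-homomorphisms $D\to B$ is a $*$-homomorphism $D\to B^{\Delta^1}=\tC([0,1],B)$, or equivalently a point-norm continuous path in $\Hom(D,B)$. A map $p:A\to B$ in $\Csep$ is a \emph{Schochet fibration} if, for all $D\in\Csep$, every path in $\Hom(D,B)$ lifts to $\Hom(D,A)$ with any prescribed lift of its starting point. We write $\cW$ for the homotopy equivalences and $\cF$ for the Schochet fibrations.
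\end{defn}

The following lemma and its corollary correspond to \cite[Propositions 3.8, 3.12 and 3.13]{BJM}, and go back to \cite{Sch,AG,Uuye}.

\begin{lem}\label{l:detect}
Let $p:A\to B$ be a map in $\Csep$.
\begin{enumerate}
\item We have $p\in\cF$ iff $\Map(D,p)$ is a Kan fibration for all $D\in\Csep$. In that case $\Map(X,p)$ is a Kan fibration for all $X\in\Pro(\Csep)$.
\item We have $p\in\cW$ iff $\Map(D,p)$ is a weak equivalence for all $D\in\Csep$. In that case $\Map(p,D)$ is a weak equivalence for all $D\in\Csep$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $j:\Lambda^n_k\to\Delta^n$ be a horn inclusion. We have $j\perp\Map(X,p)$ iff $\Hom(X,p^j)$ is surjective. This holds for all $X\in\Csep$ iff $p^j$ has a section, and then it holds for all $X\in\Pro(\Csep)$. The definition of $\cF$ is this condition for the horn $\{0\}\to\Delta^1$, in which case $p^j$ is the map $\rho:A^{\Delta^1}\to A\times_B B^{\Delta^1}$. For any horn, the pair $(|\Delta^n|,|\Lambda^n_k|)$ is homeomorphic to $[0,1]^{n-1}\times([0,1],\{0\})$. Hence $p^j\cong\tC([0,1]^{n-1},\rho)$, which has a section if $\rho$ does.

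(2) Homotopies are the edges of the mapping spaces, so $\Map(D,-)$ and $\Map(-,D)$ carry $\cW$ to simplicial homotopy equivalences. For the converse, note that $\pi_0\Map(D,A)$ is the set of homotopy classes of maps $D\to A$, and apply the Yoneda lemma in the homotopy category.
\end{proof}

\begin{cor}\label{c:basic}\
\begin{enumerate}
\item The classes $\cF$ and $\cF\cap\cW$ contain the isomorphisms and are closed under composition and base change. Every map $A\to 0$ is in $\cF$.
\item A base change of a map in $\cW$ along a map in $\cF$ is in $\cW$.
\item If $p\in\cF$ and $j$ is an inclusion of finite simplicial sets, then $p^j\in\cF$. If moreover $p\in\cW$ or $j$ is a weak equivalence, then $p^j\in\cF\cap\cW$.
\item Every map in $\cF\cap\cW$ has a section.
\end{enumerate}
\end{cor}

\begin{proof}
Constant paths show that $A\to 0$ is in $\cF$. The functors $\Map(D,-)$ preserve limits and cotensors, so Lemma \ref{l:detect} reduces the rest of (1)--(3) to the same statements in $\cS$; see (S1). If $p:A\to B$ is in $\cF\cap\cW$, then $\Map(B,p)$ is an acyclic Kan fibration, so the vertex $\id_B$ lifts.
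\end{proof}

\subsection{The weak equivalences}\label{ss:we}

We come to the central step. Put $\bW:=\Lw(\cW)$.

\begin{prop}\label{p:key}
A map $f:X\to Y$ in $\Pro(\Csep)$ is in $\bW$ iff
$$\Map(f,A):\Map(Y,A)\to\Map(X,A)$$
is a weak equivalence for every $A\in\Csep$.
\end{prop}

\begin{proof}
If $f\in\bW$, then by \eqref{e:colim} and Lemma \ref{l:detect}(2) the map $\Map(f,A)$ is a filtered colimit of weak equivalences. It is therefore a weak equivalence, by (S2).

Conversely, suppose that all the maps $\Map(f,A)$ are weak equivalences. Let $g:A\to B$ be a map in $\Csep$, and let $u:X\to A$ and $v:Y\to B$ satisfy $gu=vf$. By Lemma \ref{l:criterion} it suffices to factor this square through a homotopy equivalence.

We first construct the homotopy equivalence, which depends only on $g$. Define separable $C^*$-algebras $E$ and $A'$, and maps $q:E\to B$, $i:A\to E$ and $w:A'\to E$, by
\begin{gather*}
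E=\{(a,\beta)\in A\oplus B^{\Delta^1}\mid\beta(0)=g(a)\},\qquad q(a,\beta)=\beta(1),\qquad i(a)=(a,\mathrm{const}_{g(a)}),\\
A'=\{(a,\gamma)\in A\oplus E^{\Delta^1}\mid\gamma(0)=i(a),\ q\circ\gamma=\mathrm{const}_{g(a)}\},\qquad w(a,\gamma)=\gamma(1).
\end{gather*}
Let $\pi:A'\to A$ be the projection, and let $\sigma(a)=(a,\mathrm{const}_{i(a)})$ be its section. Then
$$qi=g,\qquad qw=g\pi,\qquad w\sigma=i.$$
Shrinking each path to its starting point shows that $i$ and $\sigma$ are homotopy inverse to the projections onto $A$. Hence $w\in\cW$. Moreover $q\in\cF$ by Corollary \ref{c:basic}, because $q$ is the composite $E\to A\oplus B\to B$ of a base change of $B^{\Delta^1}\to B^{\partial\Delta^1}$ and a base change of $A\to 0$.

Now we use the hypothesis. The maps $\Map(Y,q)$ and $\Map(X,q)$ are Kan fibrations, while $\Map(f,E)$ and $\Map(f,B)$ are weak equivalences. By (S3), $f$ induces a weak equivalence from the fibre of $\Map(Y,q)$ over $v$ to the fibre of $\Map(X,q)$ over $vf$. The latter fibre is a Kan complex, and it contains the vertex $iu$ because $qiu=gu=vf$. By surjectivity on $\pi_0$, there are a map $l:Y\to E$ with $ql=v$ and an edge from $iu$ to $lf$ in this fibre.

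Such an edge is a map $h:X\to E^{\Delta^1}$ that starts at $iu$, ends at $lf$, and is sent by $q$ to the constant homotopy at $gu$. The first and third conditions are the equations defining the finite limit $A'$. So we have a map $(u,h):X\to A'$, and the second condition says that the diagram
$$\xymatrix@C=3.5pc{
X\ar[r]^{(u,h)}\ar[d]_f & A'\ar[r]^{\pi}\ar[d]^{w} & A\ar[d]^g\\
Y\ar[r]^{l} & E\ar[r]^{q} & B}$$
commutes. Its rows compose to $u$ and $v$, as required.
\end{proof}

\begin{cor}\label{c:23}
The class $\bW$ has the two out of three property, and it is closed under retracts and cofiltered limits.
\end{cor}

\begin{proof}
By Proposition \ref{p:key} and \eqref{e:colim}, these properties are inherited from the weak equivalences of $\cS$; see (S1) and (S2).
\end{proof}

\subsection{The model structure}\label{ss:model}

Put $\bC:=\llp(\cF\cap\cW)$.

\begin{lem}\label{l:corner}\
\begin{enumerate}
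\item If $f\in\bC$ and $p\in\cF$, then $\langle f,p\rangle$ is a Kan fibration. It is acyclic if $p\in\cW$ or $f\in\llp\cF$.
\item $\bC\cap\bW=\llp\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \eqref{e:adj} and Corollary \ref{c:basic}(3), taking for $j$ first the horn inclusions and then the inclusions $\partial\Delta^n\to\Delta^n$.

(2) Let $f\in\llp\cF$. Then $f\in\bC$, and $\Map(f,A)=\langle f,A\to 0\rangle$ is a weak equivalence for all $A\in\Csep$ by (1). So $f\in\bW$ by Proposition \ref{p:key}.

Conversely, let $f:X\to Y$ be in $\bC\cap\bW$ and let $p:A\to B$ be in $\cF$. The projection from the target of $\langle f,p\rangle$ to $\Map(X,A)$ is a weak equivalence, being the base change of $\Map(f,B)$ along the Kan fibration $\Map(X,p)$. Its composite with $\langle f,p\rangle$ is the weak equivalence $\Map(f,A)$. Hence the Kan fibration $\langle f,p\rangle$ is acyclic. In particular it is surjective on vertices, which means that $f\perp p$.
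\end{proof}

\begin{thm}[Barnea--Joachim--Mahanta]\label{t:main}
The category $\Pro(\Csep)$ is a simplicial model category with weak equivalences, fibrations and cofibrations
$$\bW=\Lw(\cW),\qquad\bF=R(\Sp(\cF)),\qquad\bC=\llp(\cF\cap\cW).$$
Furthermore:
\begin{enumerate}
\item It is cocombinatorial. The sets $\cF$ and $\cF\cap\cW$ generate the fibrations and the acyclic fibrations, respectively.
\item $\bF\cap\bW=R(\Sp(\cF\cap\cW))$.
\item All of its objects are cofibrant.
\item It is proper.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The model axioms, (1) and (2).} Put $\bT:=R(\Sp(\cF\cap\cW))$. By Corollary \ref{c:basic}(1), Proposition \ref{p:special} applies to $\cF$ and to $\cF\cap\cW$. Together with Lemma \ref{l:corner}(2) it gives
$$\bC\cap\bW=\llp\cF,\qquad\bF=(\bC\cap\bW)^{\perp},\qquad\bC=\llp(\cF\cap\cW),\qquad\bT=\bC^{\perp}.$$
In particular $\bC$ and $\bF$ are subcategories closed under retracts. By (P1) and (M2), every map factors functorially as a map in $\bC\cap\bW$ followed by one in $\bF$, and as a map in $\bC$ followed by one in $\bT$. Limits and colimits exist by (P1), and the axioms for $\bW$ are in Corollary \ref{c:23}.

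It remains to see that $\bT=\bF\cap\bW$. Clearly $\bT\subseteq\bF$, and $\bT\subseteq R(\bW)=\bW$ by Proposition \ref{p:special}(1). Conversely, factor $f\in\bF\cap\bW$ as $pi$ with $i\in\bC$ and $p\in\bT$. Then $i\in\bW$ by two out of three, so $i\perp f$, and $f$ is a retract of $p$ by (M1). This proves the model axioms and (2). Assertion (1) follows from (P1) and the displayed equalities.

\emph{The simplicial axiom.} Let $j$ be a monomorphism in $\cS$ and let $f\in\bC$. By Lemma \ref{l:corner} and \eqref{e:adj}, the map $j\,\square\, f$ is in $\llp(\cF\cap\cW)=\bC$, and it is in $\llp\cF=\bC\cap\bW$ if $j$ or $f$ is acyclic.

\emph{Assertion (3).} The zero algebra is initial in $\Pro(\Csep)$, and $0\to X$ lifts against any map that has a section. Now use Corollary \ref{c:basic}(4).

\emph{Assertion (4).} Left properness follows from (3) and (M3). For right properness let $f:X\to Y$ be in $\bW$, and write it as a cofiltered limit of maps $f_s:X_s\to Y_s$ in $\cW$.

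First consider a map $A\to B$ in $\cF$ and any map $Y\to B$. The latter factors through some $Y_{s_0}$. After passing to the indices over $s_0$, which is a cofinal reindexing, all the $f_s$ are maps over $B$. The maps $X_s\times_B A\to Y_s\times_B A$ are in $\cW$ by Corollary \ref{c:basic}(1) and (2). So their limit $X\times_B A\to Y\times_B A$ is in $\bW$.

Next let $p:Z\to Y$ be in $\Sp(\cF)$. By Proposition \ref{p:special}(1) it is a cofiltered limit of maps $A_t\to B_t$ in $\cF$. Then $X\times_Y Z\to Z$ is the limit of the maps $X\times_{B_t}A_t\to Y\times_{B_t}A_t$ just treated, so it is in $\bW$ by Corollary \ref{c:23}.

Finally, by Proposition \ref{p:special}(2) and (M1), any fibration with target $Y$ is a retract over $Y$ of such a map $p$. The base change of $f$ along it is then a retract of $X\times_Y Z\to Z$, and so lies in $\bW$.
\end{proof}

\subsection{Relation to earlier criteria}\label{ss:relation}

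\begin{rem}
In \cite{BJM} the theorem is deduced from Barnea's criterion, quoted there as Theorem 2.15. It concerns a small simplicial weak fibration category $(\cC,\cW,\cF)$ and has four hypotheses. Our argument proves that criterion using only two of them: that all objects are fibrant, and that all acyclic fibrations have sections. One need not assume that $\cC$ has finite colimits, or that $\cW$ contains the simplicial homotopy equivalences.

Indeed, parts (1), (3) and (4) of Corollary \ref{c:basic} are then assumptions, with $0$ read as the terminal object, and part (2) holds in any category of fibrant objects \cite[\S 4]{Bro}. The sections of the maps $p^j$ show that $\Map(X,-)$ preserves fibrations and acyclic fibrations. By Ken Brown's lemma and the Yoneda lemma, $\cW$ therefore consists of simplicial homotopy equivalences. This gives the two ``in that case'' clauses of Lemma \ref{l:detect}, which are all that is used of it after Corollary \ref{c:basic}. In Proposition \ref{p:key}, the projections $E\to A$ and $A'\to A$ are base changes of the acyclic fibrations $B^{\Delta^1}\to B$ and $E^{\Delta^1}\to E\times_B B^{\Delta^1}$, so their sections $i$ and $\sigma$ are in $\cW$. The rest of the proof is unchanged, with the initial object of $\Pro(\cC)$ in place of $0$ in assertion (3).
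\end{rem}

\begin{rem}\label{r:RR}
One might hope to construct the model structure as in \cite{BM} and then obtain Proposition \ref{p:key} from the dual of \cite[Theorem 4.2]{RR}. Hypothesis (iii) of that theorem would imply the following: if a composite $pq$ is a fibration between fibrant objects, then base change along $p$ preserves weak equivalences with fibrant source.

This is false in $\Pro(\Csep)$. Let $H$ be the cone on the Hawaiian earring, based at the point where the circles meet. Then $H$ is contractible, but $H\vee H$ is not simply connected \cite{Gri}. Let $p:\tC(H)\to\mathbb{C}$ be evaluation at the base point and let $q:\mathbb{C}\to\tC(H)$ be the unit. Then $pq=\id$ and $p\in\cW$. The base change of $p$ along itself is the restriction $\tC(H\vee H)\to\tC(H)$, which is not a homotopy equivalence by Gel'fand--Na{\u{\i}}mark duality. By Proposition \ref{p:key} and the Yoneda lemma, it is not in $\bW$ either.
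\end{rem}

\appendix

\section{Model categories and simplicial sets}\label{a:model}

In this appendix we fix terminology and state the standard results used above. Model categories are meant in the sense of \cite{Hov}, so they are complete and cocomplete and have functorial factorizations. A model category is \emph{simplicial} if it carries an action $\otimes$ of $\cS$ that is part of an adjunction of two variables, such that $j\,\square\, f$ is a cofibration whenever $j$ and $f$ are, and is acyclic if one of them is. It is \emph{cocombinatorial}, with generating sets $P$ of fibrations and $Q$ of acyclic fibrations, if its opposite is locally presentable, its acyclic cofibrations are $\llp P$ and its cofibrations are $\llp Q$. It is \emph{right proper} if weak equivalences are stable under base change along fibrations, \emph{left proper} if the dual holds, and \emph{proper} if both hold.

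\begin{enumerate}[(M1)]
\item (Retract argument, \cite[Lemma 1.1.9]{Hov}.) If $f=pi$ and $i\perp f$, then $f$ is a retract of $p$ over their common target.
\item (Small object argument, dual of \cite[Theorem 2.1.14]{Hov}.) Let $M$ be a set of maps in a category whose opposite is locally presentable. Then every map factors functorially as a map in $\llp M$ followed by a map in $(\llp M)^{\perp}$.
\item (\cite[Corollary 13.1.3]{Hir}.) A model category whose objects are all cofibrant is left proper.
\end{enumerate}

For the following facts on simplicial sets see \cite[Chapters I and II]{GJ}.

\begin{enumerate}[(S1)]
\item The monomorphisms, weak homotopy equivalences and Kan fibrations make $\cS$ a proper simplicial model category. The Kan fibrations are characterized by lifting against the horn inclusions, and the acyclic ones by lifting against the inclusions $\partial\Delta^n\to\Delta^n$.
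\item A filtered colimit of weak equivalences is a weak equivalence. (Kan's functor $\mathrm{Ex}^{\infty}$ and the homotopy groups of Kan complexes commute with filtered colimits.)
\item A map between Kan fibrations that is a weak equivalence on total spaces and on bases induces a weak equivalence on the fibre over each vertex.
\end{enumerate}

\end{document}
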